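\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\Describe}{\ensuremath{\mathsf{Describe}}}
\newcommand{\plog}{\log^{O(1)} n}

\title{Tabulation and Bit-Parallelism Multiply for Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $O(nm)$ dynamic programs for edit distance, longest common subsequence, and approximate string matching can be accelerated by a factor of $\log^2 n$ with tabulation, or by a factor of the word length $w$ with bit-parallelism. We show that the two techniques can be combined on an ordinary word RAM. Apart from a near-linear additive term, we solve all three problems in $O(nm\log\log n/(w\log n))$ time for constant alphabets and in $O(nm(\log\log n)^2/(w\log n))$ expected time for arbitrary alphabets. This improves the leading term of the best known bounds whenever $w=\omega(\log n\log\log n)$. The main tool is a programmable Boolean circuit of optimal size $O(q\log q)$ that evaluates any network of adjacent comparators on $q$ bits.
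\end{abstract}

{\bf Keywords:} String Edit Distance; Longest Common Subsequence; Approximate String Matching; Bit-Parallelism; Four Russians Technique; Transposition Networks.

\section{Introduction}\label{sec:intro}

Two techniques speed up exact string comparison in the worst case. Tabulation, known as the \emph{Four Russians Technique}~\cite{ADKF}, saves a factor of about $\log^2 n$. \emph{Bit-parallelism} saves a factor of $w$, the number of bits in a machine word. To our knowledge, every earlier algorithm obtains only one of these savings. The obstacle is that the index of a table of polynomial size holds $O(\log n)$ bits, so advancing a word of state by table lookups takes $\Omega(w/\log n)$ of them.

We obtain a saving of $w\log n$, up to doubly logarithmic factors, by leaving the state out of the index. Our tables are indexed by a short substring alone. They return a program that advances the state across this substring in a few bit-parallel passes.

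We use a word RAM with $w\geq\log n$, in which a character fits in a word and a memory access reads one word. On operands longer than $O(\log n)$ bits we need only addition, shifts, and Boolean operations. Logarithms are binary. We now describe the problems and the results.

\paragraph{String Edit Distance and Longest Common Subsequence}
Let $S$ and $T$ be strings of lengths $m\leq n$. \textsc{String Edit Distance} asks for $\ed(S,T)$, the least number of insertions, deletions, and substitutions that turn $S$ into $T$. \textsc{Longest Common Subsequence} asks for $\lcs(S,T)$, the greatest length of a subsequence of both strings. Dynamic programming solves both in $O(nm)$ time~\cite{WF}.

For constant alphabets, the tabulation of Masek and Paterson~\cite{MP} gives the leading term $O(nm/\log^2 n)$. Bille and Farach-Colton~\cite{BFC} extended it to arbitrary alphabets with leading term $O(nm(\log\log n)^2/\log^2 n)$, and Grabowski~\cite{Grabowski} removed one factor of $\log\log n$. For long words the best bound is $O(nm/w+n)$, due to Allison and Dix~\cite{AD} for common subsequences (see also~\cite{CIPR}) and to Myers~\cite{Myers} for edit distance. Farzan et al.~\cite{FLNS} combine the two techniques, but on a stronger machine that performs many independent table lookups in one step. Recent progress has concerned approximation; see~\cite{MR}.

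In Sections~\ref{sec:lcs} and~\ref{sec:ed} we solve both problems in linear space and
\[
O\!\left(\frac{nm\log\log n}{w\log n}+n\plog\right)
\]
time for constant alphabets. Arbitrary alphabets cost one more factor of $\log\log n$, so the leading term is that of~\cite{BFC} with one $\log n$ replaced by $w$. The algorithm is deterministic if $w$ or the alphabet size is polylogarithmic. Otherwise it is always correct and the time bound holds in expectation.

\paragraph{Approximate String Matching}
In \textsc{Approximate String Matching} we want, for every position $i$ of $T$, the least edit distance between $S$ and a substring of $T$ ending at $i$. Sellers~\cite{Sellers} solved this in $O(nm)$ time, and the known speedups are those above~\cite{Bille}. In particular, the best bound for long words is the $O(nm/w+n)$ of Myers~\cite{Myers}. Faster algorithms exist when only distances below a small threshold are wanted~\cite{LV,Kociumaka}.

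In Section~\ref{sec:ed} we obtain the new bounds for this problem too, with no restriction on the distances.

\paragraph{Evaluating Transposition Networks}
A \emph{transposition network} is a comparator network in which every comparator joins adjacent wires. Krusche and Tiskin~\cite{KT} showed that a rectangle of the dynamic program for common subsequences is such a network. Its behavior is determined by a permutation, the \emph{seaweed permutation} of Tiskin~\cite{Tiskin}. On $q$ wires the network may need $\Theta(q^2)$ comparators. The permutation can be applied in near-linear time by algorithms whose memory accesses depend on the data~\cite{Tiskin}, but these do not lend themselves to running on $w$ inputs at once.

In Section~\ref{sec:networks} we construct one Boolean circuit of size $O(q\log q)$ that, given suitable control bits, evaluates any transposition network on $q$ bits. This size is optimal.

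\paragraph{Limits of the Results}
We do not improve on~\cite{MP,Grabowski} when $w=O(\log n\log\log n)$. In particular, beating $n^2/\log^2 n$ with logarithmic words remains open; a large enough polylogarithmic improvement would imply new circuit lower bounds~\cite{AHVW}. Short of progress on logarithmic words, our bounds are within a factor of $\log\log n$ of the best possible with our instruction set. Indeed, an addition, shift, or Boolean operation on $w$ bits can be simulated by $O(w/\log n)$ operations on $\log n$ bits. For $w=\plog$, an algorithm with polynomial memory and time $o(n^2/(w\log n))$ would therefore give time $o(n^2/\log^2 n)$ with logarithmic words. We obtain no new bound for regular expression matching.

\section{Evaluating Transposition Networks}\label{sec:networks}

In this section we show how to evaluate any transposition network on $q$ bits with a circuit of size $O(q\log q)$. Circuits have fan-in two, and their size includes their inputs. A circuit has \emph{data bits} and \emph{control bits} as inputs. The control bits may depend on the network to be evaluated, but not on the data.

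\subsection{Networks and Permutations}

For $1\leq i<q$, the \emph{comparator} $e_i$ acts on $z\in\{0,1\}^q$ by replacing $(z_i,z_{i+1})$ with $(z_i\vee z_{i+1},\,z_i\wedge z_{i+1})$. A transposition network is a sequence of comparators.

We draw a network as $q$ \emph{strands}, where $e_i$ is a crossing of the strands currently in positions $i$ and $i+1$. Each strand carries a bit. At a crossing the strand moving left receives the larger bit. Hence two crossing strands exchange their bits if the one coming from the left carries $1$ and the other carries $0$, and otherwise both keep their bits. A network is \emph{reduced} if no two strands cross twice. Its permutation $\pi$ maps the initial position of each strand to its final position. Every permutation has a reduced network.

The following fact is standard; see~\cite{Tiskin}.

\begin{lemma}\label{lem:reduce}
All reduced networks with permutation $\pi$ compute the same function $e_\pi$. Every transposition network computes $e_\pi$ for some $\pi$, which can be found in polynomial time.
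\end{lemma}
\begin{proof}
We have $e_ie_j=e_je_i$ for $|i-j|>1$. Also $e_ie_{i+1}e_i=e_{i+1}e_ie_{i+1}$, since both sides sort three wires. By the word property of the symmetric group~\cite[Thm.~3.3.1]{BB}, any two reduced networks with the same permutation are connected by these two kinds of replacement. This proves the first claim.

For the second, scan the comparators while maintaining a reduced network equivalent to those seen so far. Let $e_i$ be the next one. If the strands in positions $i$ and $i+1$ have not crossed, append $e_i$. Otherwise the current permutation has a reduced network ending in $e_i$. Since $e_ie_i=e_i$, we may discard the new comparator.
\end{proof}

We use three known tools for building circuits. First, a polynomial-time algorithm on inputs of $N$ bits can be converted in polynomial time to a circuit of size $N^{O(1)}$~\cite{PF}. Second, a \emph{permutation network} of size $O(N\log N)$ applies any permutation to $N$ data bits, using control bits computable in polynomial time~\cite{Waksman}. The third tool moves a few items at constant cost per bit.

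\begin{lemma}\label{lem:gather}
Consider $p$ items, at most $d\leq p$ of which are flagged, and $d$ slots. A circuit of size $p^{O(1)}$ computes from the flags a set of \emph{settings} with the following property. For any $b$, given the settings, a circuit of size $O(pb)$ copies $b$ bits from each flagged item to a slot of its own, and another circuit of size $O(pb)$ copies $b$ bits from each used slot back to its item. The circuits can be built in polynomial time.
\end{lemma}
\begin{proof}
Gabber and Galil~\cite{GG} construct a superconcentrator of size $O(p)$. This is an acyclic graph with $p$ inputs and $p$ outputs in which any $j$ inputs are joined to any $j$ outputs by vertex-disjoint paths. A maximum flow computation finds such paths from the $j\leq d$ flagged inputs to the first $j$ outputs. The settings indicate the edges used. To copy, each vertex takes the bitwise OR of the values on its used incoming edges. To copy back, reverse all edges.
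\end{proof}

\subsection{Outline of Construction}

We sort the strands by their final positions with a multiway merge sort. In Section~\ref{sec:two} we show that the effect of merging two runs is governed by a single count. Performing $\log q$ levels of such merges directly would require a permutation network on each level, for a total size of $\Theta(q\log^2 q)$. In Section~\ref{sec:many} we instead merge $q^{\Omega(1)}$ runs at once. A small table of counts determines almost all of the output, and the remaining part is small enough to be treated by brute force.

\subsection{Merging Two Runs}\label{sec:two}

Suppose that $\pi$ is increasing on $A=\{1,\ldots,h\}$ and on $B=\{h+1,\ldots,q\}$. Call a strand \emph{active} if it starts in $A$ with bit $1$ or in $B$ with bit $0$.

\begin{lemma}\label{lem:two}
Let $u$ be the number of ones in $A$. Under $e_\pi$, the inactive strands keep their bits. Among the active strands, taken in order of final position, the first $u$ end with $1$ and the others end with $0$.
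\end{lemma}
\begin{proof}
Use the reduced network that takes the strands of $B$ from left to right and moves each one leftwards to its final position. Each of them crosses a suffix of $A$. A moving strand with bit $1$ changes nothing. A moving strand with bit $0$ exchanges bits with the rightmost strand of $A$ that still carries $1$, provided that it crosses this strand, and changes nothing else.

Let $\alpha_1,\ldots,\alpha_u$ be the active strands of $A$ from right to left, and let $\beta_1,\beta_2,\ldots$ be those of $B$ from left to right. Let $k$ be the largest index such that $\beta_k$ ends before $\alpha_k$, or $0$ if there is none. For every $j\leq k$, the strand $\beta_j$ ends before $\alpha_j$, so these two cross and exchange bits. No later $\beta_j$ crosses $\alpha_{k+1}$, so there are no other exchanges.

The active strands ending with $1$ are thus $\beta_1,\ldots,\beta_k$ and $\alpha_{k+1},\ldots,\alpha_u$. Those ending with $0$ are $\alpha_1,\ldots,\alpha_k$ and $\beta_{k+1},\beta_{k+2},\ldots$. The order within $A$ and within $B$ is preserved, $\beta_k$ ends before $\alpha_k$, and $\alpha_{k+1}$ ends before $\beta_{k+1}$, whenever these strands exist. Hence each of the $u$ strands in the first list ends before each strand in the second.
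\end{proof}

\subsection{Merging Many Runs}\label{sec:many}

\begin{lemma}\label{lem:many}
There is a constant $0<\epsilon\leq 1/3$ for which the following holds. Let $q=2^k$ be sufficiently large, let $r=2^{\lfloor\epsilon k\rfloor}$, and divide the positions into $r$ \emph{runs} of $q/r$ consecutive positions. There is a circuit of size $O(q\log q)$ that, given suitable control bits, computes $e_\pi$ for any $\pi$ that is increasing on each run. The circuit and the control bits can be computed in polynomial time.
\end{lemma}
\begin{proof}
Place the runs at the leaves of a complete binary tree. Proceeding bottom-up, merge at each internal node the strands below its two children into the order given by $\pi$. Two strands can cross only at their lowest common ancestor, so this is a reduced network for $\pi$. Lemma~\ref{lem:two} describes its effect at every node.

Divide the final positions into $r^2$ intervals of length $q/r^2$. A \emph{bucket} is the set of strands ending in one interval, and a \emph{cell} is the set of strands belonging to a given run and a given bucket. There are $r^3$ cells.

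\emph{Counting.} For a node $v$ and a bucket $j$, let $N(v,j)$ be the number of strands below $v$ in bucket $j$. Let $c(v,j)$ be the number of these that carry $1$ just after $v$ is processed; at a leaf this refers to the input bits. Let $v$ have left child $x$ and right child $y$. The number of strands in bucket $j$ that are active at $v$ is
\[
a(v,j)=c(x,j)+N(y,j)-c(y,j).
\]
Put $u=\sum_j c(x,j)$. By Lemma~\ref{lem:two}, the first
\[
f(v,j)=\min\Big\{a(v,j),\ \max\Big\{0,\ u-\sum_{j'<j}a(v,j')\Big\}\Big\}
\]
of these strands receive $1$ and the others receive $0$. Consequently
\[
c(v,j)=c(y,j)+f(v,j).
\]
These equations do not involve the order of the strands within a bucket. All the numbers $a(v,j)$ and $f(v,j)$ are therefore determined by the size of each cell and the number of ones it contains initially.

Call bucket $j$ \emph{critical} if $0<f(v,j)<a(v,j)$ for some $v$. Each internal node makes at most one bucket critical, so fewer than $r$ buckets are critical. In any other bucket $j$, each node $v$ has one of two effects. If $f(v,j)=0$, it sets all strands below $x$ to $0$ and leaves those below $y$ unchanged. Otherwise $f(v,j)=a(v,j)$, and it sets all strands below $y$ to $1$ and leaves those below $x$ unchanged. Thus the whole network sets each cell of a noncritical bucket to all zeros, sets it to all ones, or leaves it unchanged. The numbers $f(v,j)$ tell us which.

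\emph{The circuit.} There are four stages.
\begin{enumerate}
\item Cut the cells into pieces of at most $q/r^3$ strands, using at most $2r^3$ pieces in total. This depends only on $\pi$. A permutation network on $2q$ wires, fed with the data and $q$ zeros, sends each piece to its own \emph{field} of $q/r^3$ wires. Count the ones in each field. This stage has size $O(q\log q)$.

\item The control bits give the size and the cell of each piece. From these and the counts, compute all $f(v,j)$, the critical buckets, and an instruction for each field: write zeros, write ones, or keep. Fields in critical buckets are kept. This is a polynomial-time computation on $O(r^3\log q)$ bits. It has a circuit of size $(r\log q)^{O(1)}$, and we choose $\epsilon$ so that this is $O(q)$.

\item Carry out the instructions. Use a second permutation network to put the strands in their final positions, and discard the other $q$ wires. Noncritical buckets now hold their correct output, and strands in critical buckets still hold their input bits.

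\item The control bits also give, for each final position, the run from which its strand came. Form an item from each bucket $j$, consisting of its bits, these run numbers, and the $r-1$ numbers $f(v,j)$. Since $r^3\leq q$, an item has $O((q/r^2)\log q)$ bits. By Lemma~\ref{lem:gather}, copy the critical buckets to $r$ slots.

In every slot, process the internal nodes $v$ bottom-up. Identify the strands active at $v$ from their run numbers and current bits, give $1$ to the first $f(v,j)$ of them, and give $0$ to the others. A scan with a counter does this with $O((q/r^2)\log q)$ gates per node and slot. Finally, copy the resulting bits back and overwrite the critical buckets.
\end{enumerate}
The last stage has size $r^{O(1)}+O(q\log q)$, which is $O(q\log q)$ for small enough $\epsilon$.
\end{proof}

Now let $\pi$ be arbitrary. First sort the strands of each run by their values under $\pi$, using $r$ reduced networks on $q/r$ wires, and then merge the runs. Strands of the same run cross only in the first part, and strands of different runs only in the second, so the result is a reduced network for $\pi$. We evaluate the first part recursively and the second by Lemma~\ref{lem:many}. For bounded $q$ we use a circuit of constant size. If $2^k\tau(k)$ is the size of the circuit for $2^k$ wires, then
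\[
\tau(k)\leq\tau(k-\lfloor\epsilon k\rfloor)+O(k),
\]
and hence $\tau(k)=O(k)$. This proves the following theorem.

\begin{theorem}\label{thm:circuit}
For every power of two $q$ there is a circuit $U_q$ of size $O(q\log q)$ that, given suitable control bits, evaluates any transposition network on $q$ bits. The circuit can be built in time $q^{O(1)}$, and the control bits can be computed from the network in polynomial time.
\end{theorem}

The size is optimal. If we let the comparators act on numbers, a reduced network for $\pi$ on input $1,\ldots,q$ moves $i$ to position $\pi(i)$. Thresholding commutes with comparators, so the $q!$ functions $e_\pi$ are distinct already on bits. Any such circuit therefore needs $\log(q!)=\Omega(q\log q)$ control bits.

\section{Longest Common Subsequence}\label{sec:lcs}

We now apply Theorem~\ref{thm:circuit} to strings $S$ and $T$ of lengths $m\leq n$. We assume that $n$ is sufficiently large. After sorting in $O(n\log n)$ time, the characters are integers in $[1,2n]$. We use only the largest power of two not exceeding $\min(w,n)$ of the bits in a word, and call this number $w$ from now on. This does not affect the claimed bounds, because their additive term dominates when $w>n$.

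The bit positions of a word are called \emph{lanes}. Storing each wire of a circuit in one word, we can evaluate the circuit on $w$ inputs, one per lane, in time proportional to its size. This is known as bit slicing~\cite{Biham}. Different lanes may have different control bits.

\subsection{Dynamic Programming Recurrence}

Let $\mu_{i,j}=1$ if $T[i]=S[j]$ and $\mu_{i,j}=0$ otherwise. We compute the last column of the matrix given by $H_{0,j}=0$ and
\[
H_{i,j}=\max\{H_{i-1,j},\ H_{i,j-1},\ H_{i-1,j-1}+\mu_{i,j}\}\qquad(1\leq i\leq n,\ 1\leq j\leq m).
\]
For use in Section~\ref{sec:ed}, the first column is part of the input, subject to $H_{i,0}-H_{i-1,0}\in\{0,1\}$. Each entry is the maximum, over monotone paths to it from the boundary, of the starting value plus the number of matches taken diagonally. Hence
\begin{equation}\label{eq:paths}
H_{i,m}=\max_{0\leq h\leq i}\big\{H_{h,0}+\lcs(S,T[h+1..i])\big\}.
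\end{equation}
If the first column is zero, then $H_{n,m}=\lcs(S,T)$.

We encode the differences between adjacent entries by the \emph{row bits} $y_{i,j}=H_{i,j}-H_{i-1,j}$ and the \emph{column bits} $v_{i,j}=1-(H_{i,j}-H_{i,j-1})$. Write $y=y_{i,j-1}$ and $v=v_{i-1,j}$. The recurrence says that $H_{i,j}=H_{i-1,j-1}+\max\{1-v,\,y,\,\mu_{i,j}\}$. By induction all these values are bits, and
\begin{equation}\label{eq:cell}
(v_{i,j},\,y_{i,j})=
\begin{cases}
(y,\ v)&\text{if }\mu_{i,j}=1,\\
(y\vee v,\ y\wedge v)&\text{if }\mu_{i,j}=0.
\end{cases}
\end{equation}
So a mismatch is a comparator on the pair $(y,v)$, and a match leaves the pair unchanged. This is the correspondence of~\cite{KT}.

\subsection{Decomposing the Matrix}

Let $q$ be the power of two with $\log^3 n\leq q<2\log^3 n$. Let $1\leq t\leq\log n$ be a parameter chosen later, and put $s=q-t$. Cut $T$ into \emph{blocks} of length $t$ and $S$ into blocks of length $s$. A \emph{panel} is a sequence of $w$ consecutive blocks of $S$, stored one per lane with the leftmost in the least significant lane. Where necessary, we implicitly pad the ends of the strings with characters that match nothing. This does not change the values $H_{i,m}$ that we seek.

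A block $a$ of $T$ and a block $b$ of $S$ define a $t\times s$ \emph{tile}. It receives $t$ row bits from the left and $s$ column bits from above, and it produces $s$ column bits below and $t$ row bits on the right.

A tile is a transposition network on $q$ wires. Put the input bit of row $i$ on wire $t-i+1$ and that of column $j$ on wire $t+j$, and go through the tile row by row. By~\eqref{eq:cell}, a mismatch at $(i,j)$ is the comparator $e_{t-i+j}$. At the end, the output of column $j$ is on wire $j$ and that of row $i$ is on wire $q-i+1$.

The \emph{description} of a tile consists of the control bits of $U_q$ for this network and the numbers
\[
\Lambda(h,i)=\lcs(b,a[h+1..i]),\qquad 0\leq h\leq i\leq t.
\]
It has $O(q\log q)$ bits and is computable from $a$ and $b$ in polynomial time. Hence there is a circuit \Describe{} that computes it. Fix an integer $g=\plog$ that bounds the size of \Describe{} for all $t\leq\log n$. All circuits in this section are built once, in polylogarithmic time.

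\subsection{Simulating the Recurrence}\label{sec:simulate}

A block of $T$ and a panel define $w$ tiles side by side. We cannot immediately evaluate them in parallel, because each needs the row bits produced by its left neighbor. We resolve this dependency with one addition per row. Additions are used in the same way for individual matrix entries in~\cite{AD,CIPR,Myers}; here each carry passes through a whole tile.

\begin{lemma}\label{lem:step}
Suppose that we have the descriptions and input column bits of these $w$ tiles, one tile per lane, and the $t$ row bits entering the leftmost tile. Then all output column bits, and the row bits leaving the rightmost tile, can be computed in $O(q\log q)$ time.
\end{lemma}
\begin{proof}
Consider one tile, and normalize the value at its upper left corner to $0$. Let $y_1,\ldots,y_t$ be its input row bits, which are not yet known. Let $Z_0,\ldots,Z_t$ be the values on its right boundary.

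First evaluate $U_q$ with the given column bits and with all input row bits set to $0$. Let $Z^0_i$ be the values on the right boundary for this input. Then $Z^0_i$ is the number of zeros among the input column bits plus the sum of the first $i$ output row bits. All these values are obtained with $O(q\log q)$ gates.

A path to the right boundary starts on the upper or on the left boundary. Paths of the first kind are accounted for in $Z^0_i$, and $Z^0_i\leq Z_i$. Therefore
\begin{equation}\label{eq:right}
Z_i=\max\Big\{Z^0_i,\ \max_{0\leq h\leq i}\big(y_1+\cdots+y_h+\Lambda(h,i)\big)\Big\}.
\end{equation}

We now determine $y_i$ in all lanes, for $i=1,\ldots,t$ in turn. Suppose that $y_1,\ldots,y_{i-1}$ are known. The output bit of row $i$ is $Z_i-Z_{i-1}$. Using~\eqref{eq:right}, a circuit of size $O(t\log q)$ computes its value $\gamma_0$ if $y_i=0$ and its value $\gamma_1$ if $y_i=1$. Since $Z_{i-1}$ does not depend on $y_i$ and $Z_i$ is nondecreasing in $y_i$, we have $\gamma_0\leq\gamma_1$. The output bit is thus the majority of $\gamma_0$, $\gamma_1$, and $y_i$, which is the rule for a carry in binary addition.

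Let $G_0$ and $G_1$ be the words holding $\gamma_0$ and $\gamma_1$, and let $c$ be the bit entering row $i$ of the leftmost tile. By induction over the lanes, $y_i$ is the carry into its lane in the sum $G_0+G_1+c$. So the low $w$ bits of
\[
(G_0+G_1+c)\oplus G_0\oplus G_1
\]
hold $y_i$ for all tiles.

The $t$ rows take $O(t^2\log q)=O(q)$ time in total. All inputs are now known, and a second evaluation of $U_q$ gives all outputs.
\end{proof}

\subsection{Representing Tiles over Small Alphabets}\label{sec:small}

It remains to supply the descriptions. We tabulate them separately for each panel. Tables specialized to a part of one input also appear in~\cite{Grabowski,BG}, and the local renaming of characters is from~\cite{BFC}.

Suppose that each panel contains at most $\sigma_0=\plog$ distinct characters. For the current panel, give these characters the codes $1,\ldots,\sigma_0$. Every other character gets the code $0$, which stands for a character that matches nothing. Choose
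\begin{equation}\label{eq:t}
t=\left\lfloor\frac{\log n}{2\log(\sigma_0+1)}\right\rfloor .
\end{equation}
There are at most $\sqrt n$ strings of $t$ codes. For each of them, evaluate \Describe{} in all lanes and store the resulting $O(q\log q)$ words. This takes $\sqrt n\plog=O(n)$ time and space.

We process the panels from left to right, keeping the $n$ row bits on the current boundary in an array. For each panel we build its table, set all column bits to $1$, and go through the blocks of $T$ in order. For each block we compute its codes in $O(t)$ time, look up the descriptions, and apply Lemma~\ref{lem:step}. The table is then discarded.

There are $\lceil m/(ws)\rceil$ panels, and each takes $O((n/t)q\log q)$ time. Distributing $S$ over the lanes takes $O(m\log n)$ time. Since $s=\Theta(q)$, the total time is
\begin{equation}\label{eq:time}
O\!\left(\frac{nm\log q}{wt}+n\plog\right),
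\end{equation}
and the space is $O(n)$. For a constant alphabet, $t=\Theta(\log n)$. If the alphabet size or $w$ is polylogarithmic, then a panel has polylogarithmically many distinct characters and $t=\Omega(\log n/\log\log n)$.

\subsection{Representing Tiles over Arbitrary Alphabets}

When both $w$ and the alphabet are large, a panel may contain too many distinct characters. Following Abrahamson~\cite{Abrahamson}, we separate frequent characters from rare ones. The tables account only for the frequent characters. Few tiles contain a match of a rare character, and we gather these into a few words and describe them directly.

Let $c\geq 1$ be an integer such that the settings in Lemma~\ref{lem:gather} are computed by a circuit of size $O(p^c)$. Put
\[
d=\lceil 2\log n\rceil,\qquad p=dg,\qquad \ell=p^c,\qquad \sigma_0=pq\ell\lceil\log n\rceil .
\]
All these numbers are polylogarithmic, so~\eqref{eq:t} gives $t=\Theta(\log n/\log\log n)$. A \emph{group} consists of $p$ consecutive panels, and a \emph{batch} consists of $\ell$ consecutive blocks of $T$. We process the groups from left to right. Within a group we take the blocks of $T$ in order, and for each block we apply Lemma~\ref{lem:step} to the $p$ panels from left to right.

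\paragraph{Preparing a group}
A character is \emph{frequent} if it occurs more than $w/(\ell\log n)$ times in the group, and \emph{rare} otherwise. The group has $pws$ positions, so at most $\sigma_0$ characters are frequent. Give them the nonzero codes, give all rare characters the code $0$, and build the table of each panel as before.

For each rare character in the group, list the panels in which it occurs. With each such panel store a word marking the blocks that contain the character. These lists use at most one entry per character of $S$ in the group. Finally, choose for each panel an independent uniform \emph{offset} in $\{0,\ldots,w-1\}$.

\paragraph{Preparing a batch}
Flag a block of the group if it contains a rare character that occurs in the batch. Using the lists, we compute one word of flags per panel in $O(\ell tp)$ time. For an unflagged block, the table entries are correct throughout the batch. The number of flagged blocks is at most $\ell t\cdot w/(\ell\log n)\leq w$.

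Rotate the words of each panel cyclically by its offset, at constant cost per word. Every lane now holds $p$ blocks, one from each panel. Say that the batch \emph{overflows} if some lane holds more than $d$ flagged blocks. We test this with a counting circuit of size $O(p\log p)$.

If there is no overflow, we apply Lemma~\ref{lem:gather} in all lanes to copy the flagged blocks, with their full characters, to $d$ slots. A block has $O(q\log n)$ bits. Thus the preparation of a batch takes $O(\ell tp+p^c+pq\log n)=O(\ell pq)$ time, which is $O(pq)$ per block of $T$.

\paragraph{Processing a block}
Look up the descriptions for all $p$ panels. Evaluate \Describe{} on the actual block of $T$ and each of the $d$ slots, in $O(dg)=O(p)$ time. Copy the results back by Lemma~\ref{lem:gather}, using the settings of the batch, and undo the rotations. Use these results for the flagged blocks and the table entries for the others. This gives the correct descriptions for all $p$ panels in $O(pq\log q)$ time, which matches the cost of the $p$ applications of Lemma~\ref{lem:step}.

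If the batch overflows, we instead evaluate \Describe{} on all panels. This is slower by a factor of at most $O(g)$.

\begin{lemma}\label{lem:overflow}
A batch overflows with probability at most $1/n$.
\end{lemma}
\begin{proof}
The flags do not depend on the offsets. Fix a lane. A panel with $x$ flagged blocks places one in this lane with probability $x/w$. These events are independent, and their probabilities sum to at most $1$. Summing over sets of $d+1$ panels, the probability that more than $d$ of the events occur is at most $1/(d+1)!\leq 2^{-d}\leq n^{-2}$. There are at most $n$ lanes.
\end{proof}

Since $g=O(n)$, overflows increase the expected time by at most a constant factor. There are $\lceil m/(pws)\rceil$ groups, and each takes $O((n/t)pq\log q)$ expected time. Counting characters and building the lists takes $O(m)$ time over all groups. Hence~\eqref{eq:time} holds in expectation. The tables of one group take $\sqrt n\plog$ words, so the space is still $O(n)$. As $\log q=O(\log\log n)$, we have proved the following.

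\begin{theorem}\label{thm:lcs}
For strings of lengths $m\leq n$ and any word length $w\geq\log n$, all values $H_{i,m}$ can be computed, and hence \textsc{Longest Common Subsequence} can be solved, in $O(n)$ words of space and
\begin{itemize}
\item[(i)] $O\!\left(\dfrac{nm\log\log n}{w\log n}+n\plog\right)$ deterministic time for a constant alphabet;
\item[(ii)] $O\!\left(\dfrac{nm(\log\log n)^2}{w\log n}+n\plog\right)$ expected time for an arbitrary alphabet.
\end{itemize}
The output is always correct. The bound in (ii) is deterministic if $w$ or the alphabet size is $\plog$.
\end{theorem}

\section{String Edit Distance and Approximate String Matching}\label{sec:ed}

We finish by reducing the other two problems to Theorem~\ref{thm:lcs}. Let $\#$ be a new character. For a string $X$, let $X'$ be obtained by replacing each character $x$ with the \emph{pair} $\#x$. The following identity is an instance of the blow-up technique of Tiskin~\cite{Tiskin}. We include a proof.

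\begin{lemma}\label{lem:blowup}
For all strings $X$ and $Y$, $\lcs(X',Y')=|X|+|Y|-\ed(X,Y)$.
\end{lemma}
\begin{proof}
Give an alignment of $X$ and $Y$ the score $2$ for each match and $1$ for each substitution. Its edit cost is $|X|+|Y|$ minus its score, so we must show that the maximum score is $\lcs(X',Y')$. An alignment gives a common subsequence as long as its score: take the whole pair for a match and only the $\#$ for a substitution.

Conversely, regard a common subsequence as a set of noncrossing edges between equal characters. Delete each $\#$-edge that touches a pair also touched by an edge on an original character. The latter edge immediately follows the deleted one in the subsequence, so it accounts for at most one deletion. No two remaining edges touch the same pair, and hence they form an alignment of $X$ and $Y$. Every edge on an original character scores $2$, and every remaining $\#$-edge scores at least $1$. The score is therefore at least the length of the subsequence.
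\end{proof}

This solves \textsc{String Edit Distance}. For \textsc{Approximate String Matching}, apply Theorem~\ref{thm:lcs} to $S'$ and $T'$ with first column $H_{h,0}=\lfloor h/2\rfloor$. In~\eqref{eq:paths}, an odd $h$ is never better than $h-1$. So Lemma~\ref{lem:blowup} gives
\[
H_{2i,2m}=\max_{0\leq h\leq i}\big\{h+m+(i-h)-\ed(S,T[h+1..i])\big\}
=i+m-\min_{0\leq h\leq i}\ed(S,T[h+1..i]),
\]
from which we read off the answer for each position $i$. The reduction doubles the lengths and adds one character to the alphabet. We conclude:

\begin{theorem}\label{thm:ed}
For strings of lengths $m\leq n$ and any word length $w\geq\log n$, \textsc{String Edit Distance} and \textsc{Approximate String Matching} can be solved exactly in $O(n)$ words of space and
\[
O\!\left(\frac{nm\log\log n}{w\log n}+n\plog\right)
\]
deterministic time for a constant alphabet, or
\[
O\!\left(\frac{nm(\log\log n)^2}{w\log n}+n\plog\right)
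\]
expected time for an arbitrary alphabet. The second bound is deterministic if $w$ or the alphabet size is $\plog$.
\end{theorem}

\end{document}
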